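\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{\bf Partitions of the Baire Space:\\
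The Existence of a Group Algebra for $\R^{(\N)}$\\ is Independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Grundling and Neeb constructed a C*-algebra which carries all continuous unitary representations of $\R^{(\N)}$, but which has additional representations as well. We show that ZFC cannot decide whether some C*-algebra carries exactly the right ones. Such a full host algebra exists if and only if $\N^\N$ has a partition into compact sets such that every probability measure is carried by countably many of them. This holds under the continuum hypothesis, and we construct a model in which it fails. The same is true for every nuclear strict LF-space which is not Fr\'echet, whereas nuclear Fr\'echet spaces always have separable full host algebras. These results come from a criterion which is valid for all Abelian topological groups.
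\end{abstract}

\noindent{\bf Mathematics Classification:} 22D25, 43A35, 46L05, 03E35.

\section{Introduction}

For a locally compact group $G$, questions about unitary representations translate into questions about the single algebra $C^*(G)$. Its construction rests on Haar measure, so for infinite dimensional groups one has to ask whether any C*-algebra has the right representation theory. Grundling's notion of a {\it full host algebra} \cite{Gr05} makes this precise. One asks for a C*-algebra $\cL$ on which $G$ acts by unitary multipliers, so that the non-degenerate representations of $\cL$ correspond bijectively to the continuous unitary representations of $G$. The characterization of the groups which have one is posed as an open problem in \cite[Section~II]{GN09}.

The basic test case is the direct limit $\R^{(\N)}$ of the groups $\R^n$. Its representations are governed by measures on $\R^\N$, by the following classical result (cf.\ \cite[\S7.13]{Bo}).

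\begin{teo}[Bochner--Minlos]\label{BM}
Every continuous normalized positive definite function on a real nuclear space $E$ has the form $v\mapsto\int e^{iy(v)}\,d\mu(y)$ for a Radon probability measure $\mu$ on the weak* dual $E'$.
\end{teo}

The closest approach to a group algebra for $\R^{(\N)}$ is due to Grundling and Neeb \cite[Theorem~6.4]{GN10}. They construct an infinite tensor product $\cL_\cV$ of copies of $C_0(\R)$ whose representations map onto those of $\R^{(\N)}$. The map is not injective, and they ask whether the part $X_0$ of the spectrum on which it is bijective is locally compact, with a view to obtaining a full host algebra. Two earlier observations point in opposite directions:
\begin{itemize}
\item The dual of an infinite dimensional locally convex space has no natural locally compact topology. Neeb \cite{Ne08} therefore does not expect full host algebras for such spaces, and constructs host algebras from locally compact convex subsets of the dual.
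\item The spectrum of a full host algebra need not carry the natural topology. For instance, $C_0([0,1))$ is a full host algebra for $\Z$ \cite[Section~II]{GN09}.
\end{itemize}

Here we settle the question. We prove that $\R^{(\N)}$ has a full host algebra if and only if the following statement holds:
\begin{itemize}
\item[(P)] {\it The Baire space $\N^\N$ has a partition into compact sets such that every Borel probability measure on $\N^\N$ is carried by countably many of them.}
\end{itemize}
The continuum hypothesis (CH) implies (P), and so does Martin's axiom. Our main work is to show that (P) can fail. Hence {\it the existence of a full host algebra for $\R^{(\N)}$ is independent of ZFC}, provided ZFC is consistent. An existence result for inductive limits of locally compact groups is attributed in \cite[Section~I]{GN09} to \cite{Gr97}. Our theorem shows that, for full host algebras as defined below, no such result can hold in ZFC.

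The positive half uses a known construction. Disjoint families of closed sets which exhaust all non-atomic measures occur in the proof of Proposition~3.17 in Brian and Miller \cite{BM15}, and the idea goes back to Stern and Kunen (cf.\ \cite{Mi80}). For the negative half we introduce a forcing notion which draws on two sources. One is Miller's forcing for destroying a closed partition \cite{Mi80}, whose Sacks property is due to Spinas \cite{Sp97}. The other is the idea of Ros{\l}anowski and Shelah \cite{RS06} of adding a continuous function whose graph contains a non-null set of old points.

After fixing notation in Section~\ref{Defs}, we characterize in Section~\ref{Abel} the Abelian topological groups which have a full host algebra, in terms of partitions of the dual group. Section~\ref{Part} reduces the existence of these partitions to (P), and Section~\ref{Model} constructs a model in which (P) fails. In Section~\ref{Full} we obtain the main theorems, for $\R^{(\N)}$ and for nuclear LF-spaces, and we show that $X_0$ is not locally compact.

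\section{Definitions and notation}\label{Defs}

Throughout, $\N=\{0,1,2,\ldots\}$, and we use the following conventions and standard facts.
\begin{itemize}
\item For a C*-algebra $\cL$, let $M(\cL)$ be its multiplier algebra and $\Rep(\cL,\cH)$ its set of non-degenerate representations on $\cH$. The strict extension of $\pi\in\Rep(\cL,\cH)$ to $M(\cL)$ is $\tilde\pi$. For a topological group $G$, $\Rep(G,\cH)$ is the set of continuous unitary representations, and $\St(G)$ the set of {\it states}, i.e.\ continuous normalized positive definite functions.
\item A {\it Radon measure} on a Hausdorff space is a finite Borel measure which is inner regular w.r.t.\ compact sets. For Abelian $G$, we give the group $\wh G$ of continuous characters the topology of pointwise convergence, and put $\wh\mu(g):=\int\chi(g)\,d\mu(\chi)$. A complex Radon measure $\mu$ on $\wh G$ is determined by $\wh\mu$. This follows from the Stone--Weierstrass theorem on the compact group of all characters.
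\item A {\it Lusin space} is a Hausdorff space which is a continuous bijective image of a Polish space, or equivalently of a closed subset of $\N^\N$ \cite[7.9]{Ke}. Such a bijection is a Borel isomorphism. Lusin spaces are hereditarily Lindel\"of, their compact subsets are metrizable, and their finite Borel measures are Radon. Closed subspaces and countable products of Lusin spaces are Lusin. See \cite[Part~I, Ch.~II]{Sc}.
\item Let $\cont:=2^{\aleph_0}$, and let $\covM$ be the least number of meager sets which cover $\R$. Then $\aleph_1\le\covM\le\cont$, and $\covM=\cont$ under CH or Martin's axiom. In a countable partial order, any family of fewer than $\covM$ dense sets is met by a filter \cite{BJ}.
\end{itemize}

\begin{defn}
A {\it host algebra} for $G$ is a C*-algebra $\cL$ with a homomorphism $\eta\colon G\to U(M(\cL))$ such that, for every $\cH$, the map $\eta^*(\pi):=\tilde\pi\circ\eta$ is an injection of $\Rep(\cL,\cH)$ into $\Rep(G,\cH)$. It {\it hosts} the representations in the range of $\eta^*$, and it is {\it full} if $\eta^*$ is always surjective.
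\end{defn}

This is the definition used in \cite{GN10}. It does not require $\eta$ to be strictly continuous.

\begin{defn}
(a) A {\it Radon partition} of a Hausdorff space is a partition into locally compact subspaces such that every Radon probability measure is carried by countably many of them. (Locally compact subspaces are locally closed, hence Borel.)

(b) A {\it Bochner group} is an Abelian topological group $G$ such that $\wh G$ is a Lusin space and $\St(G)=\{\wh\mu\mid\mu\text{ a Radon probability measure on }\wh G\}$.

(c) A {\it nuclear LF-space} is the strict locally convex inductive limit of an increasing sequence $(E_n)$ of real nuclear Fr\'echet spaces. The sequence may be constant. Examples are $\R^{(\N)}$, $C_c^\infty(\R^n)$ and the Schwartz space $\mathcal S(\R^n)$.
\end{defn}

\section{Host algebras for Abelian groups}\label{Abel}

Let $G$ be an Abelian topological group. Given a locally compact Hausdorff space $X$ and a continuous injection $j\colon X\to\wh G$, define
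\begin{gather*}
\eta_j\colon G\to C_b(X)=M(C_0(X)),\qquad \eta_j(g)(x):=j(x)(g),\\
\St_j:=\{\wh{j_*\nu}\mid\nu\text{ a Radon probability measure on }X\}.
\end{gather*}
The first part of the next lemma is known (cf.\ \cite[Section~2.2]{Ne08}).

\begin{lem}\label{Comm}
\begin{itemize}
\item[(i)] Every host algebra for $G$ is of the form $(C_0(X),\eta_j)$.
\item[(ii)] The pair $(C_0(X),\eta_j)$ is a host algebra if and only if $\St_j\subseteq\St(G)$. In that case it hosts the GNS-representation of a state $\varphi$ if and only if $\varphi\in\St_j$, and it is full if and only if $\St_j=\St(G)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\pi$ be a faithful non-degenerate representation of the host algebra $\cL$. If a unitary $u$ commutes with $\tilde\pi(\eta(G))$, then $\eta^*(u\pi(\cdot)u^*)=\eta^*(\pi)$, so $u$ commutes with $\pi(\cL)$. Hence $\pi(\cL)\subseteq\tilde\pi(\eta(G))''$ is commutative, and $\cL\cong C_0(X)$. Applying $\eta^*$ to the point evaluations gives an injection $j\colon X\to\wh G$ with $\eta=\eta_j$. It is continuous because each $\eta(g)$ is a continuous function.

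(ii) A unit vector $\xi$ in a non-degenerate representation $\pi$ of $C_0(X)$ defines a Radon probability measure $\nu$ with $(\xi,\tilde\pi(h)\xi)=\int h\,d\nu$ for all $h\in C_b(X)$. Thus
\begin{equation}\label{vec}
(\xi,\eta_j^*(\pi)(g)\xi)=\wh{j_*\nu}(g).
\end{equation}
Every $\nu$ occurs, namely for $\xi=1$ and the multiplication representation $\pi_\nu$ on $L^2(X,\nu)$. So all $\eta_j^*(\pi)$ are continuous if and only if $\St_j\subseteq\St(G)$. The function \eqref{vec} determines $j_*\nu$, and hence $\nu$, since $\nu(K)=j_*\nu(j(K))$ for compact $K$. By polarization, $\eta_j^*$ is injective.

By \eqref{vec}, the vector states of hosted representations lie in $\St_j$. Conversely, $1$ is cyclic for $\eta_j^*(\pi_\nu)$: if $h\in L^2(X,\nu)$ is orthogonal to $\eta_j(G)$, then $j_*(\bar h\nu)$ has zero Fourier transform, so $h=0$. Hence $\eta_j^*(\pi_\nu)$ is the GNS-representation of $\wh{j_*\nu}$. The last claim follows because the range of $\eta_j^*$ is closed under direct sums and unitary equivalence.
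\end{proof}

The topology of $X$ can be complicated, but it can always be replaced by a topological sum of subspaces of $\wh G$.

\begin{teo}\label{Crit}
\begin{itemize}
\item[(i)] An Abelian topological group $G$ has a full host algebra if and only if $\wh G$ has a partition $\cP$ into locally compact subspaces such that $\St(G)$ consists exactly of the transforms of the Radon probability measures carried by countably many members of $\cP$. In that case the $c_0$-sum $\bigoplus_{D\in\cP}C_0(D)$ is a full host algebra.
\item[(ii)] A Bochner group $G$ has a full host algebra if and only if $\wh G$ has a Radon partition.
\end{itemize}
\end{teo}

\begin{proof}
(i) Given $\cP$, let $X$ be the topological sum of its members and $j$ the identity map. A compact subset of $X$ meets only finitely many members, and a Radon measure on $\wh G$ restricts to a Radon measure on each member. So the measures $j_*\nu$ are exactly the Radon probability measures carried by countably many members, and Lemma~\ref{Comm}(ii) applies.

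Conversely, let $(C_0(X),\eta_j)$ be full. Taking $\cH=\mathbb C$, we see that $j$ is bijective. Choose a well-ordered cover $(U_\alpha)_{\alpha<\kappa}$ of $X$ by relatively compact open sets, and put
\[
O_\gamma:=\bigcup_{\alpha<\gamma}U_\alpha,\qquad D_\alpha:=U_\alpha\setminus O_\alpha .
\]
Each $D_\alpha$ is locally compact, and $j$ maps $\overline{U_\alpha}$ homeomorphically onto its image. So the nonempty sets $j(D_\alpha)$ form a partition $\cP$ of $\wh G$ into locally compact subspaces.

For a Radon measure $\nu$ on $X$, induction on $\gamma\le\kappa$ gives $\nu(O_\gamma)=\sum_{\alpha<\gamma}\nu(D_\alpha)$. At a limit $\gamma$ this uses inner regularity, and the fact that each compact subset of $O_\gamma$ lies in an earlier $O_\beta$. Thus $j_*\nu$ is carried by countably many members of $\cP$. Conversely, each Radon measure carried by countably many members has the form $j_*\nu$, because $j^{-1}$ is continuous on every member. As $\St_j=\St(G)$, the partition $\cP$ is as required.

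(ii) This follows from (i) and the injectivity of the Fourier transform.
\end{proof}

\begin{pro}\label{Nuc}
Let $E$ be a nuclear LF-space. Then
\begin{itemize}
\item[(i)] $E$ is a Bochner group, and the compact subsets of $\wh E$ are equicontinuous.
\item[(ii)] $\wh E$ is $\sigma$-compact if and only if $E$ is a Fr\'echet space.
\end{itemize}
\end{pro}

\begin{proof}
(i) The map $y\mapsto e^{iy(\cdot)}$ is a continuous bijection from the weak* dual $E'$ onto $\wh E$. We first show that its inverse is continuous on each compact set $K\subseteq\wh E$. Fix $v\in E$. Restricting $K$ to $\R v$ gives a compact set of characters $t\mapsto e^{ist}$ of $\R$. This set is metrizable, since the evaluations at $1$ and $\sqrt2$ separate its points. If $e^{is_kt}\to e^{ist}$ for all $t$, then $s_k\to s$ by L\'evy's continuity theorem. Hence $y(v)$ is continuous on $K$.

So $E'$ and $\wh E$ have the same compact sets. These are equicontinuous because $E$ is barrelled, and therefore $\wh\mu$ is continuous for every Radon measure $\mu$ on $\wh E$. As $E$ is nuclear, every state is such a transform by Theorem~\ref{BM}.

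Each $E_n$ is separable, so $E_n'$ is the union of an increasing sequence of compact metrizable polars $K_m$. It is thus a continuous bijective image of the topological sum of the Polish spaces $K_m\setminus K_{m-1}$. Since $E'$ is a closed subspace of $\prod_nE_n'$, both $E'$ and $\wh E$ are Lusin.

(ii) We have just seen that $E'$ is $\sigma$-compact if $E$ is Fr\'echet. Otherwise we may assume that there are $v_n\in E_{n+1}\setminus E_n$ for all $n$. As $E_n$ is closed in $E_{n+1}$, successive Hahn--Banach extensions show that $y\mapsto(y(v_n))_n$ maps $E'$ onto $\R^\N$. This map is continuous, and $\R^\N$ is not $\sigma$-compact.
\end{proof}

\section{Basic theory of Radon partitions}\label{Part}

We next show that the existence of an uncountable Radon partition does not depend on the space.

\begin{pro}\label{Equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] {\rm(P)} holds.
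\item[(ii)] Every Lusin space has a Radon partition into compact sets.
\item[(iii)] Some Lusin space has an uncountable Radon partition.
\item[(iv)] The Cantor space $2^\N$ has a Radon partition into closed nowhere dense sets.
\end{itemize}
\end{pro}

\begin{proof}
(i)$\Rightarrow$(ii) Restrict the partition to a closed set $F\subseteq\N^\N$, and transport it by a continuous bijection from $F$ onto the given space. As this map is a Borel isomorphism, every measure on the image comes from a measure on $F$.

(ii)$\Rightarrow$(iii) The space $\N^\N$ is not $\sigma$-compact.

(iii)$\Rightarrow$(iv) Pull the partition back to a closed set $F\subseteq\N^\N$. Its members become locally closed sets, and since $F$ is zero-dimensional, each splits into countably many closed sets. We obtain an uncountable partition $\cP$ of $F$ into closed sets, such that each probability measure is carried by countably many members.

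Let $F_0$ be the set of points of $F$ all of whose neighbourhoods meet uncountably many members. By second countability, $F\setminus F_0$ meets only countably many members. So $F_0\ne\emptyset$, and each nonempty relatively open subset of $F_0$ meets uncountably many members. For finite binary words $s$ we can therefore choose recursively points $x_s\in F_0$, and clopen neighbourhoods $U_s$ of $x_s$ in $F$ of diameter at most $2^{-|s|}$, such that:
\begin{itemize}
\item $U_{s0}$ and $U_{s1}$ are disjoint subsets of $U_s$;
\item $x_{s0}=x_s$, and $x_{s1}$ lies in a different member of $\cP$.
\end{itemize}
Then $Y:=\bigcap_n\bigcup_{|s|=n}U_s$ is a Cantor set, and each $U_s\cap Y$ meets at least two members. So the traces of the members on $Y$ are closed and nowhere dense in $Y$, and they form a Radon partition.

(iv)$\Rightarrow$(i) Remove countably many members whose union is dense. What remains is a dense $G_\delta$-set with dense complement. It is homeomorphic to $\N^\N$ by the Alexandrov--Urysohn theorem \cite[7.7]{Ke}, and the other members partition it as required.
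\end{proof}

The following is the construction mentioned in the introduction (cf.\ \cite{BM15}). The fact on null sets which it uses is in \cite{BS92}; we include the proof.

\begin{pro}\label{Cov}
Given at most $\covM$ Borel probability measures on a Lusin space $S$, there is a partition of $S$ into compact sets such that each of the measures is carried by countably many members. In particular, $\covM=\cont$ implies {\rm(P)}.
\end{pro}

\begin{proof}
We may assume that $S$ is a closed subset of $\N^\N$. First, for any probability measure $\mu$, a union of fewer than $\covM$ compact $\mu$-null sets lies in a $\mu$-null Borel set. Indeed, fix $\eps>0$, and order the finite unions of basic open sets which have measure $<\eps$ by reverse inclusion. In this countable partial order, the sets containing a given compact null set are dense. A filter meeting all these dense sets has as its union an open cover of measure at most $\eps$.

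List the measures as $(\mu_\alpha)_{\alpha<\kappa}$ with $\kappa\le\covM$. We choose disjoint compact sets, countably many at each step. Before step $\alpha$, fewer than $\covM$ have been chosen, and only countably many of them have positive $\mu_\alpha$-measure. Let $B$ be the union of these with a $\mu_\alpha$-null Borel set containing the others. By inner regularity, there are countably many disjoint compact subsets of $S\setminus B$ which exhaust $\mu_\alpha(S\setminus B)$. Add these to the family. After all steps, add the singletons of the uncovered points.

The last claim follows because $\N^\N$ carries only $\cont$ Borel probability measures.
\end{proof}

\section{A model without uncountable Radon partitions}\label{Model}

Let $\lambda$ be Haar measure on $2^\N=(\Z/2)^\N$. Given a partition of $2^\N$ into closed nowhere dense sets, we will add a continuous map $\phi\colon2^\N\to2^\N$ which sends old points to old points, and under which each old member has null preimage. The old points will keep full outer measure. The measure $\phi_*\lambda$ then also vanishes on any member which is added to the partition later.

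For forcing we refer to \cite{BJ,Sh}. Stronger conditions are smaller. Closed sets are coded by pruned trees and reinterpreted in extensions; disjointness, nowhere density and measure are absolute. A forcing has the {\it Sacks property} if for every $h\in\N^\N$ in the extension there is a sequence $(T_k)$ in the ground model with $|T_k|\le2^k$ and $h(k)\in T_k$ for all $k$.

\subsection{The single step.}

Let $\A$ be the countable discrete ring of continuous functions $2^\N\to\Z/2$. Let $\A_n$ be the subring of functions of the first $n$ coordinates, so that $|\A_n|=2^{2^n}$. The product $\Phi:=\A^\N$ is a Polish group and an $\A$-module. We regard $f=(f^k)_{k\in\N}\in\Phi$ as the continuous map $z\mapsto(f^k(z))_k$ of $2^\N$ into itself. Put
\[
\Phi_n:=\{f\mid f^k=0\text{ for }k<n\},\qquad
\Gamma:=\{f\mid f^k=0\text{ for all large }k\}.
\]
The $\Phi_n$ are open subgroups which form a neighbourhood base at $0$, and $\Gamma=\{\gamma_0,\gamma_1,\ldots\}$ is a countable dense subgroup.

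For closed $C\subseteq2^\N$ let $m_C(f):=\lambda(f^{-1}(C))$. Let $C_n$ be the set of points which agree with a point of $C$ in the first $n$ coordinates. Then $m_C=\inf_nm_{C_n}$, and $m_{C_n}$ is constant on cosets of $\Phi_n$. Hence the sets $\{f\mid m_C(f)<\eps\}$ are open.

\begin{defn}
Let $\cC$ be a family of pairwise disjoint closed nowhere dense subsets of $2^\N$. A condition of $\Q(\cC)$ is a pair $p=(f_p,B_p)$, with $f_p\in\Phi$ and $B_p$ a subgroup of $\Gamma$, such that with $[p]:=f_p+\overline{B_p}$ we have:
\begin{itemize}
\item[(Q1)] For each $a\in\A$ there is an $n$ with $a\cdot(B_p\cap\Phi_n)\subseteq B_p$.
\item[(Q2)] For all $C\in\cC$, $\gamma\in\Gamma$ and $\eps>0$, the relatively open set $\{f\in[p]\mid m_C(f+\gamma)<\eps\}$ is dense in $[p]$.
\end{itemize}
We put $q\le p$ if $B_q\subseteq B_p$ and $f_q\in[p]$. This is a preorder, and $q\le p$ implies $[q]\subseteq[p]$.
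\end{defn}

\begin{rem}\label{Basic}
(1) Since $f_p+B_p$ is dense in $[p]$ and $B_p\subseteq\Gamma$, condition (Q2) is equivalent to:
\begin{itemize}
\item[(Q2$'$)] For all $C\in\cC$, $\gamma\in\Gamma$, $\eps>0$ and $n$, there is a $b\in B_p\cap\Phi_n$ with $m_C(f_p+\gamma+b)<\eps$.
\end{itemize}

(2) The pair $(0,\Gamma)$ is a condition, and it is a weakest one. Indeed, as $C$ is nowhere dense, for each $n$ there is a binary word $s$ on an interval $[n,l)$ with which no point of $C$ agrees. Choose $b\in\Gamma\cap\Phi_n$ such that $(\gamma+b)^k$ is the constant $s(k)$ for $n\le k<l$. Then $m_C(\gamma+b)=0$.

(3) For $\gamma\in\Gamma$, the map $p\mapsto p+\gamma:=(f_p+\gamma,B_p)$ is an automorphism of $\Q(\cC)$.

(4) For $f\in[p]$ and $n\in\N$, the pair $q=(f,B_p\cap\Phi_n)$ is a condition below $p$, because $[q]=[p]\cap(f+\Phi_n)$ is relatively open in $[p]$.

(5) $\Q(\cC)$ has cardinality $\cont$.
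\end{rem}

By (4), a generic filter contains for each $n$ a condition $p$ with $B_p\subseteq\Phi_n$. Any two such conditions in the filter have the same $f_p^0,\ldots,f_p^{n-1}$. These entries form a sequence in $\A$, and hence define a continuous map $\phi\colon2^\N\to2^\N$ in the extension.

\begin{lem}\label{Gen}
The generic map $\phi$ has the following properties:
\begin{itemize}
\item[(i)] $\lambda(\phi^{-1}(C))=0$ for all $C\in\cC$.
\item[(ii)] If $z\in2^\N$ lies in the ground model, then so does $\phi(z)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Given $p$, $C$ and $\eps>0$, use (Q2) to choose $f\in[p]$ and $n$ with $m_{C_n}(f)<\eps$. Then $(f,B_p\cap\Phi_n)\le p$ forces $\lambda(\phi^{-1}(C))<\eps$.

(ii) Given $p$, put $B:=\{b\in B_p\mid b(z)=0\}$ and $q:=(f_p,B)$. Clearly (Q1) passes from $B_p$ to $B$. To check (Q2$'$), fix $C,\gamma,\eps,n$. Choose $a\in\A$ with $a(z)=0$ and $\lambda(a^{-1}(0))<\eps/2$, and then $l\ge n$ with $a\cdot(B_p\cap\Phi_l)\subseteq B_p$. There is a $b\in B_p\cap\Phi_l$ with $m_C(f_p+\gamma+b)<\eps/2$. Now $ab\in B\cap\Phi_n$, and $ab$ agrees with $b$ outside $a^{-1}(0)$. Hence $m_C(f_p+\gamma+ab)<\eps$.

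So $q$ is a condition below $p$. Every $r\le q$ has $f_r(z)=f_p(z)$, so $q$ forces $\phi(z)=f_p(z)$.
\end{proof}

In the fusion argument which follows, we must preserve (Q2) for uncountably many sets $C$ in countably many steps. This is where their disjointness is used.

\begin{pro}\label{Sacks}
$\Q(\cC)$ is proper and has the Sacks property.
\end{pro}

\begin{proof}
Let $N$ be a countable elementary submodel of a large $H(\theta)$ which contains $\cC$ and a condition $p$. Let $D_0,D_1,\ldots$ be dense open subsets of $\Q(\cC)$, each belonging to $N$. We will find $q\le p$ and sets $E_n\subseteq D_n\cap N$ such that
\begin{equation}\label{pre}
|E_n|\le2^{2^n-1}\quad\text{and}\quad E_n\text{ is predense below }q.
\end{equation}
If the $D_n$ list all dense open sets in $N$, this gives properness. For the Sacks property, let $\dot h\in N$ name an element of $\N^\N$, and let $D_n$ consist of the conditions deciding the first $2^{n+1}$ values of $\dot h$. Then $q$ leaves one possibility for $\dot h(0)$, and at most $2^{2^n-1}\le2^k$ possibilities for $\dot h(k)$ when $2^n\le k<2^{n+1}$.

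{\it Step 1.} The translates $D_n+\gamma$ are dense open sets in $N$. So we can choose $p\ge p_0\ge p_1\ge\cdots$ in $N$ such that $B_k:=B_{p_k}\subseteq\Phi_k$, and such that for all $n$ and $\gamma\in\Gamma$ we have $p_k+\gamma\in D_n$ for large $k$. The closed sets $[p_k]$ decrease, and $[p_k]$ lies in one coset of $\Phi_k$. By completeness they have a common point $f$, and then $[p_k]=f+\overline{B_k}$.

{\it Step 2.} We choose recursively $k_0<k_1<\cdots$ and $b_n\in B_{k_n}$. Given the earlier choices, let
\[
F_n:=\sum_{i<n}\A_ib_i\qquad(F_0=\{0\}).
\]
This is a subgroup of $\Gamma$ with at most $\prod_{i<n}2^{2^i}=2^{2^n-1}$ elements. Take $k_n$ so large that $b_i^k=0$ for $i<n$ and $k\ge k_n$, and that
\[
E_n:=\{p_{k_n}+\gamma\mid\gamma\in F_n\}\subseteq D_n .
\]
Note that $E_n\subseteq N$. By (Q1) there is an $l$ with $\A_n\cdot(B_{k_n}\cap\Phi_l)\subseteq B_{k_n}$.

As the members of $\cC$ are disjoint, only finitely many pairs $(C,j)$ with $C\in\cC$ and $j\le n$ satisfy $m_C(f+\gamma_j)\ge2^{-n}$. By (Q2), the points $f'\in[p_{k_n}]$ with $m_C(f'+\gamma_j)<2^{-n}$ for all these pairs form a dense open subset of $[p_{k_n}]$. It contains a point $f+b_n$ with $b_n\in B_{k_n}\cap\Phi_l$. Thus $\A_nb_n\subseteq B_{k_n}$, and
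\begin{equation}\label{min}
\min\{m_C(f+\gamma_j),\,m_C(f+\gamma_j+b_n)\}<2^{-n}
\quad\text{for all }C\in\cC,\ j\le n.
\end{equation}

{\it Step 3.} Let $B:=\bigcup_nF_n$ and $q:=(f,B)$. The nonzero entries of an element of $\A_ib_i$ have indices in $[k_i,k_{i+1})$. Hence
\[
B\cap\Phi_{k_n}=\sum_{i\ge n}\A_ib_i\subseteq B_{k_n},\qquad B=F_n+(B\cap\Phi_{k_n}).
\]
The group $\sum_{i\ge n}\A_ib_i$ is stable under multiplication by $\A_n$, which gives (Q1). For (Q2$'$) with $\gamma=\gamma_j$, apply \eqref{min} with $n$ large, and take $b=0$ or $b=b_n$. So $q$ is a condition, and $q\le p_{k_0}\le p$.

Finally,
\[
[q]\subseteq f+F_n+\overline{B_{k_n}}=\bigcup_{e\in E_n}[e].
\]
If $r\le q$, then $f_r\in[e]$ for some $e\in E_n$, and $(f_r,B_r\cap\Phi_{k_n})$ extends both $r$ and $e$. This proves \eqref{pre}.
\end{proof}

\subsection{The iteration.}

We need a well-known consequence of the Sacks property.

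\begin{lem}\label{Outer}
In an extension of $V$ by a forcing with the Sacks property, every closed set $K\subseteq2^\N$ with $\lambda(K)>0$ contains a point of $V$.
\end{lem}

\begin{proof}
Take a rational $\delta$ with $0<\delta<\lambda(K)$. Write $2^\N\setminus K=\bigcup_{n\ge0}u_n$ with clopen sets $u_n$ such that $\lambda(u_n)\le\delta4^{-n}$ for $n\ge1$. There is a sequence $(T_n)_{n\ge1}$ in $V$ of families of at most $2^n$ clopen sets with $u_n\in T_n$. We may discard from $T_n$ the sets of measure $>\delta4^{-n}$. The open set $u_0\cup\bigcup_{n\ge1}\bigcup T_n$ is coded in $V$, and its measure is less than $(1-\delta)+\delta=1$. So it omits a point of $V$, and this point lies in $K$.
\end{proof}

We also use the following theorems on iterations (see \cite[Chs.~III and VI]{Sh} and \cite[Ch.~6]{BJ}). Assume CH in $V$. Let $(\bP_\alpha)_{\alpha\le\omega_2}$ be a countable support iteration of proper forcings, each of cardinality at most the continuum of its stage. Let $W_\alpha$ be the extension by $\bP_\alpha$.
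\begin{itemize}
\item[(I1)] $\bP_{\omega_2}$ is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, $\bP_\alpha$ forces CH and has a dense subset of cardinality at most $\aleph_1$.
\item[(I2)] If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $W_\alpha$ lies in some $W_\beta$ with $\beta<\alpha$.
\item[(I3)] If all iterands have the Sacks property, then so does $\bP_{\omega_2}$.
\end{itemize}

\begin{teo}\label{NotP}
If ZFC is consistent, then so is ZFC together with $\cont=\aleph_2$ and the following statement: for every partition of $2^\N$ into closed nowhere dense sets, some Borel probability measure vanishes on all its members. In particular, the negation of {\rm(P)} is consistent.
\end{teo}

\begin{proof}
Start with $V=L$, and let $S$ be the set of $\alpha<\omega_2$ of cofinality $\omega_1$. Then CH holds, and by Jensen's principle $\diamondsuit(S)$ there are sets $A_\alpha\subseteq\alpha$, $\alpha\in S$, such that $\{\alpha\in S\mid A\cap\alpha=A_\alpha\}$ is stationary for every $A\subseteq\omega_2$.

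{\it The construction.} We define a countable support iteration, whose generic filter we denote by $\cG$. Once $\bP_\beta$ is defined, use (I1) to fix a dense subset of $\bP_\beta$ of cardinality at most $\aleph_1$, and $\aleph_1$ names which are forced to list all closed subsets of $2^\N$ in $W_\beta$. Enumerate all pairs consisting of one of these names and one of these conditions as
\[
(\tau_\xi,r_\xi),\qquad\omega_1\cdot\beta\le\xi<\omega_1\cdot(\beta+1).
\]
For $\alpha\in S$, the pairs with $\xi<\alpha$ are defined before stage $\alpha$, so
\[
\cC_\alpha:=\{\tau_\xi^{\cG}\mid\xi\in A_\alpha,\ r_\xi\in\cG\}
\]
belongs to $W_\alpha$. If it is a family of pairwise disjoint nowhere dense sets, we force with $\Q(\cC_\alpha)$ at stage $\alpha$. At all other stages we force trivially. By Proposition~\ref{Sacks}, (I1)--(I3) apply. Put $W:=W_{\omega_2}$.

{\it Reflecting a partition.} Let $\cP\in W$ be a partition of $2^\N$ into closed nowhere dense sets, with name $\dot\cP$. Put
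\[
A:=\{\xi\mid r_\xi\Vdash\tau_\xi\in\dot\cP\}\in V,\qquad A^*:=\{\xi\in A\mid r_\xi\in\cG\}.
\]
We claim that $\cP=\{\tau_\xi^\cG\mid\xi\in A^*\}$. Only one inclusion needs proof. By (I2), each $C\in\cP$ has a $\bP_\beta$-name $\sigma$ with $\beta<\omega_2$. Some $r\in\cG$ forces $\sigma\in\dot\cP$, and by increasing $\beta$ we may assume $r\in\bP_\beta$. Some pair $(\tau_\xi,r_\xi)$ listed at stage $\beta$ has $r_\xi\in\cG$, $r_\xi\le r$ and $r_\xi\Vdash\tau_\xi=\sigma$. This proves the claim.

For $\beta<\omega_2$, the set $2^\N\cap W_\beta$ has cardinality $\aleph_1$. So there is a $c(\beta)<\omega_2$ such that it is covered by the sets $\tau^\cG_\xi$ with $\xi\in A^*\cap c(\beta)$. By the chain condition, $c$ is bounded pointwise by a function $c'\colon\omega_2\to\omega_2$ in $V$. Choose $\alpha\in S$ which is closed under $c'$ and satisfies $A_\alpha=A\cap\alpha$. Then, using (I2),
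\begin{equation}\label{refl}
\cC_\alpha\subseteq\cP\qquad\text{and}\qquad2^\N\cap W_\alpha\subseteq\bigcup\cC_\alpha .
\end{equation}
In particular, we forced with $\Q(\cC_\alpha)$ at stage $\alpha$.

{\it The measure.} Let $\phi$ be the map added at stage $\alpha$, and put $\mu:=\phi_*\lambda$ in $W$. If $C\in\cC_\alpha$, then $\mu(C)=0$ by Lemma~\ref{Gen}(i). Now let $C\in\cP\setminus\cC_\alpha$. For $z\in2^\N\cap V$ we have $\phi(z)\in W_\alpha$ by Lemma~\ref{Gen}(ii), and hence $\phi(z)\notin C$ by \eqref{refl}. So the closed set $\phi^{-1}(C)$ contains no point of $V$. By (I3) and Lemma~\ref{Outer}, $\mu(C)=0$.

Thus $\mu$ vanishes on every member of $\cP$, and (P) fails in $W$ by Proposition~\ref{Equiv}. Finally, $\cont\le\aleph_2$ in $W$ by (I1) and (I2), and $\cont\ne\aleph_1$ by Proposition~\ref{Cov}.
\end{proof}

\section{Full host algebras for $\R^{(\N)}$}\label{Full}

We now combine the preceding sections. The next theorem is proved in ZFC.

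\begin{teo}\label{Main}
Let $G$ be a Bochner group.
\begin{itemize}
\item[(i)] $G$ has a $\sigma$-unital full host algebra if and only if $\wh G$ is $\sigma$-compact. In that case it has a separable one.
\item[(ii)] If $\wh G$ is not $\sigma$-compact, then $G$ has a full host algebra if and only if {\rm(P)} holds. In that case it has one of the form $\bigoplus_{K\in\cP}C(K)$, where $\cP$ is a partition of $\wh G$ into compact sets.
\item[(iii)] For every set of at most $\covM$ states, there is a host algebra which hosts their GNS-representations and all characters of $G$.
\item[(iv)] If the compact subsets of $\wh G$ are equicontinuous, then $\eta$ is strictly continuous for every host algebra.
\end{itemize}
\end{teo}

\begin{proof}
(i) If $(C_0(X),\eta_j)$ is full and $\sigma$-unital, then $X$ is $\sigma$-compact, and so is $\wh G=j(X)$. Conversely, let $\wh G$ be the union of an increasing sequence of compact sets $K_n$, with $K_0=\emptyset$. The nonempty sets $K_{n+1}\setminus K_n$ form a countable Radon partition into second countable spaces. Theorem~\ref{Crit} then gives a separable full host algebra.

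(ii) If there is a full host algebra, then $\wh G$ has a Radon partition by Theorem~\ref{Crit}(ii). Its members are locally compact and Lindel\"of, hence $\sigma$-compact, so there are uncountably many of them. Proposition~\ref{Equiv} gives (P). Conversely, (P) gives a Radon partition of $\wh G$ into compact sets, to which Theorem~\ref{Crit} applies.

(iii) Apply Proposition~\ref{Cov} to the measures of the given states, and Lemma~\ref{Comm}(ii) to the topological sum of the resulting compact sets.

(iv) For compact $K\subseteq X$, the set $j(K)$ is equicontinuous. So $\eta_j$ is continuous for uniform convergence on compact sets, and on bounded subsets of $C_b(X)$ this is the strict topology.
\end{proof}

\begin{teo}\label{Indep}
\begin{itemize}
\item[(i)] $\R^{(\N)}$ has a full host algebra if and only if {\rm(P)} holds. It has one if $\covM=\cont$, and it has none in the model of Theorem~\ref{NotP}. So if ZFC is consistent, the existence of a full host algebra for $\R^{(\N)}$ is independent of ZFC.
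\item[(ii)] No full host algebra for $\R^{(\N)}$ is $\sigma$-unital. In particular, none is separable.
\item[(iii)] Both statements hold for every nuclear LF-space which is not Fr\'echet, e.g.\ for $C_c^\infty(\R^n)$.
\item[(iv)] Every nuclear Fr\'echet space, e.g.\ $\mathcal S(\R^n)$, has a separable full host algebra.
\end{itemize}
For all these host algebras, $\eta$ is strictly continuous.
\end{teo}

\begin{proof}
By Proposition~\ref{Nuc}, Theorem~\ref{Main} applies to all these spaces, and their duals are $\sigma$-compact exactly in case (iv). The independence follows from Proposition~\ref{Cov} and Theorem~\ref{NotP}.
\end{proof}

\begin{rem}
By Theorem~\ref{Main}(iii), any $\aleph_1$ states of $\R^{(\N)}$ can be hosted by a single host algebra. This bound is the best possible in ZFC, since in the model of Theorem~\ref{NotP} there are only $\aleph_2$ states altogether.
\end{rem}

It remains to answer the question about $X_0$. For $k\ge1$, let $V_k$ be the set of continuous functions $\R\to[0,1]$ which equal $1$ on $[-k,k]$ and are supported in $[-k-1,k+1]$. The algebra $\cL_\cV$ of \cite{GN10} is the closed span of the elementary tensors $\bigotimes_nL_n$, where $L_n\in C_0(\R)$, and $L_n\in\bigcup_kV_k$ for all large $n$. By \cite[Theorem~6.4 and its proof]{GN10}, the subspace $X_0$ of its spectrum consists of the characters $\chi_y$, $y\in\R^\N$, given by
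\[
\chi_y\Big(\bigotimes_nL_n\Big)=\prod_nL_n(y_n),\qquad\tilde\chi_y(\eta(x))=e^{i\langle x,y\rangle}\quad(x\in\R^{(\N)}).
\]

\begin{pro}
The space $X_0$ is not locally compact.
\end{pro}

\begin{proof}
Let $U$ be a neighbourhood of $\chi_0$ in $X_0$. There are elementary tensors $A_i=\bigotimes_nL_{i,n}$, $i=1,\ldots,r$, and an $\eps>0$, such that $U$ contains all $\chi_y$ with $\max_i|\chi_y(A_i)-\chi_0(A_i)|<\eps$. Let $e_n$ be the $n$th basis vector. For large $n$, all $L_{i,n}$ equal $1$ on $[-1,1]$, and then $\chi_{te_n}(A_i)=\chi_0(A_i)L_{i,n}(t)$. So we can choose $t_n\in(1,2)$ such that $\psi_n:=\chi_{t_ne_n}\in U$ for all large $n$.

For each $x\in\R^{(\N)}$, the function $\chi\mapsto\tilde\chi(\eta(x))$ is continuous on the spectrum, and it equals $1$ at $\psi_n$ for large $n$. Hence $\chi_0$ is the only possible cluster point of $(\psi_n)$ in $X_0$. Now choose $g_n\in V_1$ with $g_n(t_n)=0$, and put $A:=\bigotimes_ng_n$. Then $\psi_n(A)=0$ for all $n$, whereas $\chi_0(A)=1$. So $(\psi_n)$ has no cluster point in $X_0$, and $U$ is not compact.
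\end{proof}

\section{Discussion}

We have reduced the existence of full host algebras for Abelian groups to a partition property of the dual group. For $\R^{(\N)}$ this property is undecidable. The additional representations of $\cL_\cV$ are therefore not a defect of that particular algebra: no construction which is valid in ZFC can remove them while keeping all continuous representations.

The C*-algebraic reading of the Bochner--Minlos theorem in \cite{GN10} does not depend on (P), and it extends to nuclear LF-spaces. Given a state $\wh\mu$, choose countably many disjoint compact sets $K_n$ which carry $\mu$. By Lemma~\ref{Comm}, $\bigoplus_nC(K_n)$ is a separable host algebra, and $\mu$ is the pure state decomposition of the corresponding state. This uses Theorem~\ref{BM} and does not reprove it.

We have not treated non-Abelian groups, or the projective representations studied in \cite{GN09} and its erratum. It would be interesting to know whether (P) also decides the question for $U(\infty)$ and for the canonical commutation relations.

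\end{document}
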